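# Giraud rigidity for complex hyperbolic equidistant loci in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anan'in proved that the bisectors containing infinitely many points of the curve equidistant from four generic points of the complex hyperbolic plane form a real cubic. We solve the corresponding problem for generic points in $\mathbf H^n_{\mathbb C}$, for every $n$ and for equidistant loci of every positive dimension. For loci of dimension at least two, linear general position is the only hypothesis needed. For curves we find a sharp dichotomy. In the plane we extend Anan'in's theorem to all irreducible elliptic families and replace "infinitely many" by the optimal number, seven.

## 1. Introduction

### Setting

Let $n\ge2$. Equip $V=\mathbb C^{n+1}$ with a Hermitian form $\langle\,,\rangle$ of signature $(n,1)$, linear in the first variable. The negative lines form $\mathbf H^n_{\mathbb C}\subset\mathbb PV$. The trace and determinant of a Hermitian form $h(x)=\langle\hat hx,x\rangle$ are those of the operator $\hat h$.

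As in [A], a *bisector* is the zero set in $\mathbb PV$ of an indefinite trace-free Hermitian form of rank two. The bisector determines the form up to a real factor. Such a form can be written as
$$|\langle x,u\rangle|^2-|\langle x,v\rangle|^2,\qquad\langle u,u\rangle=\langle v,v\rangle,$$
with $u,v$ independent. We call the bisector *metric* if $u,v$ can be chosen negative. Metric bisectors are the usual ones.

Fix $\sigma\in\{-1,0,1\}$ and put $Q=\{p\ne0:\langle p,p\rangle=\sigma\}$. A *configuration* is a tuple $(p_1,\dots,p_m)\in Q^m$ in linear general position, meaning that any $n+1$ or fewer of the vectors are independent. Put
$$\ell_i(x)=\langle x,p_i\rangle,\qquad h_r=\sum_i r_i|\ell_i|^2\quad(r\in\mathbb R^m),$$
$$X=\{[x]:|\ell_1(x)|=\dots=|\ell_m(x)|\ne0\},\qquad W=\Big\{h_r:\sum_i r_i=0\Big\}.$$
For $\sigma=-1$, the set $X\cap\mathbf H^n_{\mathbb C}$ is the locus equidistant from the points $[p_i]$. The forms in $W$ are trace-free and vanish on $X$. The $\binom m2$ bisectors $|\ell_i|=|\ell_j|$ are called *obvious*. Any other bisector containing $X$ is called *hidden*.

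Let $\bar\ell_i$ be the linear form with conjugated coefficients. For $([x],[y])\in M=\mathbb P^n\times\mathbb P^n$ write $x_i=\ell_i(x)$ and $y_i=\bar\ell_i(y)$. The complexification of $X$ is the subscheme
$$Y=\{x_1y_1=\dots=x_my_m\}\subset M.$$
We will see that $X$ is finite for $m>2n$. So we assume $3\le m\le2n$.

### Previous results

* **Giraud** ([Gi]; see [Go, Theorem 8.3.3]). For three points of $\mathbf H^2_{\mathbb C}$ not on a complex line, a nonempty equidistant locus lies on exactly three bisectors.
* **Anan'in** ([A, Theorem 1.2.11]). Let $(n,m)=(2,4)$. Suppose that $X$ meets $\mathbf H^2_{\mathbb C}$ and that the cubic $\det|_W$ is irreducible. Then the Hermitian forms vanishing on any infinite subset of $X$ are exactly those in $W$.

These are the strongest rigidity results of this kind that I know. Ma [Ma] parametrizes the locus for $(n,m)=(3,4)$ and points out that intersections of more bisectors will be needed to study general subgroups of $\mathrm{PU}(3,1)$. For $m\le n+1$ the problem is elementary, because the $\ell_i$ are coordinates. The difficulty lies in the range $n+2\le m\le2n$, whose first case is Anan'in's.

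### New results

**Theorem A.** *For every configuration, $X$ is a manifold of dimension $2n+1-m$ outside a finite set. Suppose that $m\le2n-1$, and let $U$ be an infinite relatively open subset of $X$. Then the Hermitian forms vanishing on $U$ are exactly those in $W$, and $U$ lies on exactly $\binom m2$ bisectors.*

For $m=2n$ a hypothesis is needed, already in the plane. Here is an explicit one. Let $R=\mathbb R^{2n}/\mathbb R(1,\dots,1)$. Let $e_i\in R$ be the images of the basis vectors, and put $e_S=\sum_{i\in S}e_i$. For $|I|=n+1$ and $|S|=n$, put
$$g_I=\log|\det(p_i)_{i\in I}|,\qquad\omega_S=e_S\wedge\sum_{i\notin S}g_{S\cup i}\,e_i\in\Lambda^2R.$$
Call the configuration *nonresonant* if $\sum_{S\in\mathcal F}\omega_S\ne0$ for every nonempty proper family $\mathcal F$ of $n$-subsets that is closed under complementation.

Throughout, *generic* means outside the zero set of a real polynomial that does not vanish identically on $Q^m$. Since $Q^m$ is a connected real-analytic manifold, generic configurations form an open dense set of full measure.

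**Theorem B.** *Let $m=2n$ and let $X$ be infinite.*

1. *If $Y$ is irreducible, every Hermitian form vanishing at more than $\binom{2n}{n}$ points of $X$ belongs to $W$.*
2. *If the configuration is nonresonant, then $Y$ is irreducible. Generic configurations are nonresonant. For $n=2$, nonresonance is exactly Anan'in's irreducibility hypothesis.*

A *real rational normal curve* is the image of $\{[s^n:s^{n-1}t:\dots:t^n]:[s:t]\in\mathbb{RP}^1\}$ under a complex projective transformation.

**Theorem C.** *Let $m=2n$, let $X$ be infinite and let $Y$ be irreducible. Let $N$ be the number of bisectors containing $X$.*

1. *If the $[p_i]$ lie on a real rational normal curve, then $N=\infty$. The bisectors correspond bijectively to the real points of a plane curve of degree $2n-1$.*
2. *Otherwise, $N\le(n+1)(2n-1)$.*
3. *Case 1 occurs for every $n\ge2$, and equality in 2 occurs for every $n\ge3$. Both occur with $\sigma=-1$, with $X\cap\mathbf H^n_{\mathbb C}$ infinite, and with all the bisectors metric.*
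4. *Generically, $N\in\{16,18,20\}$ if $n=3$, and $N=\binom{2n}2$ if $n\ge4$. For a nonempty open set of sextuples in $\mathbf H^3_{\mathbb C}$, there are exactly $20$ bisectors, all metric.*

Any four points in general position in $\mathbb P^2$ are in case 1, and this recovers Anan'in's cubic. Thus, for generic points with $X$ infinite, hidden bisectors exist only when $(n,m)=(2,4)$ or $(3,6)$.

In the plane, the family need not come from four points at all.

**Theorem D.** *Let $n=2$. Let $W$ be any three-dimensional real space of trace-free Hermitian forms with $\det|_W\not\equiv0$. Suppose that its common zero set $B_W\subset\mathbb PV$ is infinite and meets $\mathbf H^2_{\mathbb C}$. The following are equivalent.*

1. *The cubic $\det|_W$ is irreducible.*
2. *Every Hermitian form vanishing at seven points of $B_W$ belongs to $W$.*
3. *Every Hermitian form vanishing at infinitely many points of $B_W$ belongs to $W$.*

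*For no such $W$ can seven be replaced by six.*

For $n\ge3$, I do not classify the configurations with $Y$ reducible, and I do not claim that the bound $\binom{2n}n$ is optimal.

**Sources of the methods.** Treating $x$ and $\bar x$ as independent variables, and the resulting Bézout number, are standard in the study of power-flow equations [BB]. Hadamard products of linear spaces and their generic fibres have been studied by tropical methods [BCK, C+]. Proposition 2.3 applies an argument of that type to fibres that need not be generic. Lemma 4.2 is a real variant of Castelnuovo's lemma and of the Vosper theorem for codes in [MZ]. Section 6 uses the focal map of [A].

## 2. The complexified locus

Identify $\mathbb PV$ with the fixed set of the conjugation $(x,y)\mapsto(\bar y,\bar x)$ of $M$. A Hermitian form extends to a bilinear form in $(x,y)$, and so defines a hyperplane section of $M$ in the Segre embedding. That embedding has degree $\binom{2n}n$.

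**Lemma 2.1.** *Let $W'$ be a real space of Hermitian forms of dimension $c\le2n-1$, whose zero scheme $Y'\subset M$ has codimension $c$. Then $Y'$ is connected. If $Y'$ is reduced, every Hermitian form whose extension vanishes on $Y'$ belongs to $W'$.*

*Proof.* By the Künneth formula, $H^j(M,\mathcal O(a,a))=0$ for all $a$ and $0<j<2n$. Consider the Koszul resolution
$$0\to E_c\to\dots\to E_1\to\mathcal I_{Y'}\to0,$$
where $E_j$ is a sum of copies of $\mathcal O(-j,-j)$. Since $H^j(E_j)=0$ for $1\le j\le c$, we get $H^1(\mathcal I_{Y'})=0$. Hence $H^0(\mathcal O_{Y'})=\mathbb C$, and $Y'$ is connected.

Since $H^{j-1}(E_j(1,1))=0$ for $2\le j\le c$, the map $W'\otimes\mathbb C\to H^0(\mathcal I_{Y'}(1,1))$ is onto. Now take Hermitian parts. ∎

General position gives two facts, which hold equally for the $\bar\ell_i$.

* **(G1)** At a nonzero vector, at most $n$ of the $\ell_i$ vanish.
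* **(G2)** A nontrivial linear relation among the $\ell_i$, or among the $p_i$, has at least $n+2$ nonzero coefficients.

**Lemma 2.2.** *Suppose that $r$ has $s$ nonzero entries. Then $h_r$ has rank $s$ if $s\le n+1$, and rank at least $2n+2-s$ otherwise. In particular, $r\mapsto h_r$ is injective, and rank two requires $s=2$ or $s=2n$.*

*Proof.* The matrix of $h_r$ is $A^*\Lambda A$, where $\Lambda$ is invertible and diagonal and $A$ is an $s\times(n+1)$ matrix of full rank. Apply Sylvester's rank inequality. ∎

Put $d=2n+1-m$. Let $\lambda$ be the common value of the products $x_iy_i$ on $Y$, and let $D=Y\cap\{\lambda=0\}$. Then $X$ is the set of real points of $Y\setminus D$.

Call a point of $Y$ *critical* if the differentials of the $m-1$ equations of $Y$ are dependent there. This means that some $r\in\mathbb C^m\setminus0$ satisfies
$$\sum r_i=0,\qquad\sum r_ix_i\,\bar\ell_i=0,\qquad\sum r_iy_i\,\ell_i=0.\tag{1}$$

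**Proposition 2.3.** *Only finitely many points of $Y\setminus D$ are critical.*

*Proof.* If $m\le n+1$, there are none, by (G2). Let $m\ge n+2$, and suppose that $\Gamma\subset Y\setminus D$ is an irreducible curve of critical points.

Regard $x,y$ as vectors over the function field $\mathbb C(\Gamma)$, scaled so that $x_iy_i=1$. The linear system (1) has a nonzero solution $r$ over this field. The ratios $x_i/x_j$ determine a point of $Y\setminus D$, so one of them is nonconstant. Hence there is a point of the smooth projective model of $\Gamma$, with valuation $v$, at which the numbers $a_i=v(x_i)$ are not all equal. Note that $v(y_i)=-a_i$.

For a nonzero vector $z\in\mathbb C(\Gamma)^m$, let $\operatorname{Min}(z)$ be the set of indices at which $v(z_i)$ is least. If $z$ satisfies linear equations with constant coefficients, so does the leading coefficient of its Laurent expansion. That coefficient has support $\operatorname{Min}(z)$. Therefore (G1) and (G2) give
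$$|\operatorname{Min}(x_i)_i|,\ |\operatorname{Min}(y_i)_i|\ge m-n,\qquad|\operatorname{Min}(r_ix_i)_i|,\ |\operatorname{Min}(r_iy_i)_i|\ge n+2.$$

Since $(m-n)+(n+2)>m$, we can choose
$$j\in\operatorname{Min}(r_ix_i)_i\cap\operatorname{Min}(y_i)_i,\qquad k\in\operatorname{Min}(r_iy_i)_i\cap\operatorname{Min}(x_i)_i.$$
Then $r_j,r_k\ne0$, $a_j=\max a_i$ and $a_k=\min a_i$. Moreover,
$$v(r_j)+a_j\le v(r_k)+a_k,\qquad v(r_k)-a_k\le v(r_j)-a_j.$$
Adding these gives $a_j\le a_k$. So all the $a_i$ are equal, a contradiction. ∎

**Proposition 2.4.** *The scheme $Y$ is a reduced complete intersection of dimension $d$ in $M$. If $d\ge2$, it is normal and irreducible.*

*Proof.* As a set, $D$ is the union, over $S\subset\{1,\dots,m\}$, of the products
$$\{x_i=0\ (i\in S)\}\times\{y_i=0\ (i\notin S)\}.\tag{2}$$
Each product is empty or has dimension $2n-m=d-1$. Every component of $Y$ has dimension at least $d\ge1$, and $D$ is a hyperplane section of $Y$. Hence every component has dimension exactly $d$, and none lies in $D$.

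Thus $Y$ is a complete intersection, and so it is Cohen–Macaulay. It is generically smooth by Proposition 2.3, and therefore reduced.

Consider a critical point on $D$. Put $S=\{i:x_i=0\}$ and $S'=\{i:y_i=0\}$. These sets cover all indices, and each has at most $n$ elements. The relation $\sum r_ix_i\bar\ell_i=0$ is supported on $S'$, so it is trivial by (G2). Thus $r$ is supported on $S$. Likewise, $r$ is supported on $S'$.

As $\sum r_i=0$, we get $|S\cap S'|\ge2$, and so $|S|+|S'|\ge m+2$. The critical points on $D$ therefore form a set of dimension at most $2n-m-2=d-3$.

If $d\ge2$, the singular locus of $Y$ thus has codimension at least two. By Serre's criterion, $Y$ is normal. It is connected by Lemma 2.1, and hence irreducible. ∎

For $m>2n$, all the products (2) are empty. Then $Y$ misses a hyperplane and is finite, as stated in the introduction.

**Proof of Theorem A.** Near a noncritical point, $X$ is a real-analytic manifold of dimension $d$ whose complexification is $Y$. Together with Proposition 2.3, this proves the first assertion.

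Let $m\le2n-1$. The set $U$ contains a noncritical point, so it is Zariski dense in the irreducible variety $Y$. By Lemma 2.1, the Hermitian forms vanishing on $U$ are those in $W$. By Lemma 2.2, those of rank two are the multiples of the forms $|\ell_i|^2-|\ell_j|^2$. ∎

**Proof of Theorem B(1).** The curve $Y$ is reduced and irreducible, of degree $\binom{2n}n$. A hyperplane containing more than $\binom{2n}n$ of its points contains it. Apply Lemma 2.1. ∎

## 3. Nonresonance

**Lemma 3.1.** *Let $p$ be a configuration. For every $p'\in V^m$ sufficiently close to $p$, there is $g\in\mathrm{GL}(V)$ close to $1$ with $gp'\in Q^m$. Consequently, a $\mathrm{GL}(V)$-invariant property that holds off the zero set of a nonzero real polynomial on $V^m$ holds for generic configurations.*

*Proof.* We claim that $g\mapsto(\langle gp_i,gp_i\rangle)_i$ is a submersion at $1$. Suppose that $\sum r_i\operatorname{Re}\langle ap_i,p_i\rangle=0$ for all $a\in\operatorname{End}V$. Taking $a=\langle\cdot,x\rangle x$ gives $h_r(x)=0$ for all $x$, so $r=0$. This proves the claim, and the implicit function theorem gives the first assertion.

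It follows that $\mathrm{GL}(V)\cdot Q^m$ has nonempty interior. So for any nonzero real polynomial $f$, some $f\circ g$ is not identically zero on $Q^m$. ∎

**Proof of Theorem B(2).** Here $D$ consists of one point $\pi_S$, given by (2), for each $n$-subset $S$. Conjugation exchanges $\pi_S$ and $\pi_{S^c}$.

*Local description.* Choose holomorphic lifts $x,y$ near $\pi_S$. The functions $x_i$ for $i\in S$ and $y_i$ for $i\notin S$ are local coordinates on $M$. The remaining $x_i$ and $y_i$ are units. So the products $x_iy_i$ are also local coordinates. Hence $Y$ is smooth at $\pi_S$, with local parameter $\lambda$.

By Cramer's rule, we may scale the lifts so that at $\pi_S$
$$\log|x_i|=g_{S\cup i}\quad(i\notin S),\qquad\log|y_i|=g_{S^c\cup i}\quad(i\in S).$$
Let $\alpha\in\mathbb Z^{2n}$ have sum zero, and view it as a functional on $R$. The rational function $x^\alpha=\prod x_i^{\alpha_i}$ has no zeros or poles on $Y\setminus D$. Since $x_i=\lambda/y_i$, near $\pi_S$ we have
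$$x^\alpha=\lambda^{\alpha(e_S)}u_\alpha,\qquad\log|u_\alpha(\pi_S)|=\alpha(\gamma_S),$$
where
$$\gamma_S=\sum_{i\notin S}g_{S\cup i}e_i-\sum_{i\in S}g_{S^c\cup i}e_i.$$
Because $e_{S^c}=-e_S$, we have $e_S\wedge\gamma_S=\omega_S+\omega_{S^c}$.

*Reducibility implies resonance.* Suppose that $Y$ is reducible. Choose a component $C$ containing infinitely many points of $X$. It is invariant under conjugation, so $\mathcal F=\{S:\pi_S\in C\}$ is closed under complementation. Every component meets $D$, and $Y$ is smooth at the points of $D$. Hence $\mathcal F$ is nonempty and proper.

Weil reciprocity [S, Chapter III] states that nonzero meromorphic functions $f,g$ on a compact Riemann surface satisfy
$$\prod_P(-1)^{v_P(f)v_P(g)}\big(f^{v_P(g)}/g^{v_P(f)}\big)(P)=1.$$
Apply this to $x^\alpha$ and $x^\beta$ on the normalization of $C$, and take logarithms of absolute values. We obtain
$$\sum_{S\in\mathcal F}\big(\beta(e_S)\alpha(\gamma_S)-\alpha(e_S)\beta(\gamma_S)\big)=0.$$
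This holds for all $\alpha,\beta$. Therefore $0=\sum_{\mathcal F}e_S\wedge\gamma_S=2\sum_{\mathcal F}\omega_S$, and the configuration is resonant.

*Genericity.* Fix a nonempty proper family $\mathcal F$. For $|I|=n+1$, put $J(I)=\{i\in I:I\setminus i\in\mathcal F\}$. Then
$$\sum_{S\in\mathcal F}\omega_S=\sum_Ig_I\;e_I\wedge e_{J(I)}.$$
There are two $n$-subsets differing in one element, exactly one of which lies in $\mathcal F$. Their union $I$ satisfies $\varnothing\ne J(I)\subsetneq I\subsetneq\{1,\dots,2n\}$, so $e_I\wedge e_{J(I)}\ne0$.

Vanishing of the sum therefore implies a fixed relation
$$\prod_I|\det(p_i)_{i\in I}|^{2c_I}=1,$$
with integers $c_I$ that are not all zero. This is not an identity on $V^{2n}$, since any one of the determinants can vanish while the others do not. Adding a constant to all the $g_I$ does not change $\omega_S$, so nonresonance is $\mathrm{GL}(V)$-invariant. There are finitely many families $\mathcal F$, and Lemma 3.1 applies.

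*The case $n=2$.* The sum of all six $\omega_S$ is zero. So resonance means that $\omega_{12}+\omega_{34}=0$ after relabelling. This says that $g_{123}=g_{124}$ and $g_{134}=g_{234}$. In terms of the linear relation $\sum a_ip_i=0$, it says that $|a_1|=|a_2|$ and $|a_3|=|a_4|$. By [A, Lemma 5.4], this is exactly the condition for Anan'in's cubic to be reducible. ∎

## 4. Hidden bisectors

Let $m=2n$, and multiply vectors of $\mathbb C^{2n}$ coordinatewise. Define
$$L=\{(\ell_i(x))_i:x\in V\},\qquad K=\Big\{k:\sum k_ip_i=0\Big\}.$$
These spaces have dimensions $n+1$ and $n-1$. They are orthogonal complements for the standard Hermitian product. A nonzero vector of $L$ has at most $n$ zero coordinates, and a nonzero vector of $K$ has at most $n-2$. Put
$$T=\{t\in\mathbb R^{2n}:tK\subset L\}=\Big\{t\in\mathbb R^{2n}:\sum t_i|k_i|^2=0\text{ for all }k\in K\Big\},$$
and let $T_{\mathbb C}=T\otimes\mathbb C$.

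A nonzero $t\in T_{\mathbb C}$ has at most two zero coordinates. Indeed, suppose that it has three, and that $t_j\ne0$. Choose a nonzero $k\in K$ vanishing at $n-2$ indices other than these four. Then $k_j\ne0$, so $tk$ is a nonzero vector of $L$ with at least $n+1$ zeros. This is impossible. It follows that
$$\dim T\le3,\qquad tk\ne0\ \text{ for all nonzero }t\in T_{\mathbb C},\ k\in K.\tag{3}$$

**Lemma 4.1.** *Under the hypotheses of Theorem C, the hidden bisectors correspond bijectively to the points $[t]\in\mathbb PT$ with all $t_i\ne0$ and $\sum1/t_i=0$.*

*Proof.* If a nonzero $h_r\in W$ were semidefinite, then $X$ would lie in its kernel. Every point of $X$ would then be critical, contrary to Proposition 2.3. So, by Theorem B(1), the bisectors containing $X$ correspond to the points of $\mathbb PW$ of rank two.

By Lemma 2.2, the hidden ones are those with all $r_i\ne0$. Put $t_i=1/r_i$. Since $\hat h_rx=\sum r_i\ell_i(x)p_i$, the kernel of $\hat h_r$ is isomorphic to $L\cap tK$. This has dimension $n-1$ exactly when $tK\subset L$. ∎

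**Lemma 4.2.** *We have $\dim T=3$ if and only if the $[p_i]$ lie on a real rational normal curve. In that case there are distinct real $\alpha_i$, and nonzero $c_i\in\mathbb R$ and $u_i\in\mathbb C$, such that*
$$T=\{(c_iq(\alpha_i))_i\},\qquad K=\{(u_ig(\alpha_i))_i\},\qquad L=\{(c_iu_if(\alpha_i))_i\}.\tag{4}$$
*Here $q$ ranges over real polynomials of degree at most $2$, and $g,f$ over complex polynomials of degrees at most $n-2$ and $n$.*

*Proof.* The points lie on such a curve exactly when $L=\{(b_if(\alpha_i))_i:\deg f\le n\}$ for some distinct real $\alpha_i$ and nonzero $b_i$.

Suppose that $L$ has this form, and let $P(z)=\prod(z-\alpha_i)$. We have $\sum G(\alpha_i)/P'(\alpha_i)=0$ whenever $\deg G\le2n-2$. Hence $K$ is as in (4), with $u_i=1/(\bar b_iP'(\alpha_i))$. With $c_i=|b_i|^2P'(\alpha_i)$, all the vectors $(c_iq(\alpha_i))_i$ lie in $T$. By (3), they make up all of $T$.

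Conversely, let $\dim T=3$. The coordinate functions on $T$ define real points $\tau_i\in\mathbb PT^*$, any three of which are independent. We claim that they lie on a smooth real conic. This is clear for $n=2$. For $n\ge3$, five of them determine a unique conic, which is smooth and real. So it suffices to show that any six lie on a conic.

Choose a set $I$ of $n-3$ indices disjoint from the six. Choose independent $k,k'\in K$ vanishing on $I$. They have no other common zero coordinate, since otherwise a nonzero combination would have $n-1$ zeros.

The vectors of $L$ vanishing on $I$ form a space of dimension $4$. So the equation $sk=tk'$ has two independent solutions $(s,t),(s',t')\in T_{\mathbb C}^2$. The quadratic form $st'-s't\in\operatorname{Sym}^2T_{\mathbb C}$ vanishes at $\tau_i$ for all $i\notin I$.

This quadratic form is nonzero. Indeed, $s$ and $s'$ are independent, because by (3) no nonzero solution has first component zero. So if $st'=s't$ in $\operatorname{Sym}^2T_{\mathbb C}$, unique factorization gives $t=as$ for a scalar $a$. Then $s(k-ak')=0$, contrary to (3). This proves the claim.

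Parametrizing the conic gives the formula for $T$ in (4). With $A=\operatorname{diag}(\alpha_i)$, we obtain
$$K\subset K+AK\subset K+AK+A^2K\subset c^{-1}L.$$
A nonzero $A$-invariant subspace contains a coordinate vector, and $c^{-1}L$ contains none. So the first two inclusions are strict, which forces $\dim(K+AK)=n$.

Thus $Ak\in K$ is a single linear condition on $k\in K$. Imposing successively the conditions $Au\in K,\dots,A^{n-2}u\in K$ leaves a nonzero $u\in K$. The vectors $u,Au,\dots,A^nu$ lie in $c^{-1}L$. They are independent, because $u$ has at least $n+2$ nonzero coordinates. This gives the formulas for $K$ and $L$. Finally, each $u_i$ is nonzero because $\ell_i\ne0$. ∎

**Proof of Theorem C(1) and C(2).** Put
$$F(t)=\sum_i\prod_{j\ne i}t_j.$$
By Lemma 4.1, the hidden bisectors correspond to the zeros of $F$ in $\mathbb PT$ with no zero coordinate.

Suppose first that $\dim T=3$. On the line $t_i=0$, the form $F$ equals $\prod_{j\ne i}t_j$, which has $2n-1$ simple real zeros. So $F=0$ is a plane curve of degree $2n-1$. It has smooth real points, and hence infinitely many real points. Its points with a zero coordinate are exactly the $\binom{2n}2$ points $t_i=t_j=0$. Matching these with the obvious bisectors proves C(1).

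In the remaining cases $\dim T\le2$. There are at most $2n-1$ hidden bisectors, unless $\dim T=2$, no $t_i$ vanishes identically on $T$, and $\sum1/t_i\equiv0$ on $T$. Since $\binom{2n}2+2n-1=(n+1)(2n-1)$, it remains to exclude this case.

In this case the poles of $\sum1/t_i$ cancel, and at most two coordinates vanish at any point of $\mathbb PT$. So the indices split into $n$ pairs $\{i,i'\}$ with $t_{i'}=-t_i$ on $T$. Let $Z\subset M$ be defined by the $n$ equations $x_iy_i=x_{i'}y_{i'}$.

Each component of $Z$ has dimension at least $n$, and $Y$ is cut out of $Z$ by $n-1$ hyperplanes. So each component contains the irreducible curve $Y$. At a noncritical point of $Y$, the scheme $Z$ is smooth of dimension $n$. Hence $Z$ is irreducible of dimension $n$. Its first projection to $\mathbb P^n$ is onto, since $n$ linear equations in $y$ always have a nonzero solution.

By (3), the map $([t],[k])\mapsto[tk]$ is a morphism $\mathbb PT_{\mathbb C}\times\mathbb PK\to\mathbb PL=\mathbb P^n$. It is given by sections of an ample bundle, so it is finite. Its image $\Sigma$ therefore has dimension $n-1$. If $(x_i)_i=tk$ and all $t_i\ne0$, then for every $y$
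$$\sum_{\{i,i'\}}t_i^{-1}(x_iy_i-x_{i'}y_{i'})=\sum_ik_iy_i=0.$$
So over a dense subset of $\Sigma$ the equations in $y$ are dependent, and the fibres of $Z\to\mathbb P^n$ have positive dimension. The preimage of $\Sigma$ is then a proper closed subset of $Z$ of dimension at least $n$. This is a contradiction. ∎

## 5. Sharpness and generic counts

### Proof of Theorem C(3)

**Step 1: points on a real rational normal curve.** Use the form $-|\xi_0|^2+|\xi_1|^2+\dots+|\xi_n|^2$. For distinct $\zeta_1,\dots,\zeta_{2n}$ on the unit circle and small $\varepsilon>0$, put
$$p_i=(1-n\varepsilon^2)^{-1/2}\,(1,\varepsilon\bar\zeta_i,\varepsilon\bar\zeta_i^{\,2},\dots,\varepsilon\bar\zeta_i^{\,n}).$$
This is a configuration with $\sigma=-1$. It lies on a real rational normal curve, since the unit circle is a Möbius image of $\mathbb{RP}^1$.

We can identify $x$ and $y$ with polynomials $f$ and $g$ of degree at most $n$, so that $x_i=f(\zeta_i)$ and $y_i=\zeta_i^{-n}g(\zeta_i)$.

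The point $[1:0:\dots:0]$ lies in $X\cap\mathbf H^n_{\mathbb C}$. At this point, (1) says that $\sum r_i\zeta_i^k=0$ for $|k|\le n$. By Vandermonde, $r=0$. So the point is noncritical, and $X\cap\mathbf H^n_{\mathbb C}$ is infinite.

**Step 2: irreducibility.** With $P=\prod(z-\zeta_i)$, we have
$$Y=\{([f],[g]):fg\in\operatorname{span}(P,z^n)\}.$$
The map $([f],[g])\mapsto[fg]$ is a finite map $Y\to\mathbb P^1$. Its fibre over a general point $[P-cz^n]$ is the set of $n$-subsets of $\phi^{-1}(c)$, where $\phi=P/z^n$. So $Y$ is irreducible if $\phi$ has monodromy group $S_{2n}$.

For general $P$, the critical points of $\phi$ in $\mathbb C^*$ are simple and have distinct values. Indeed, $\phi'(a)=\phi''(a)=0$ imposes two independent linear conditions on $P$, with one parameter. Similarly, $\phi'(a)=\phi'(b)=\phi(a)-\phi(b)=0$ with $a\ne b$ imposes three, with two parameters.

The monodromy group is then transitive and generated by transpositions, so it is $S_{2n}$. Since $(S^1)^{2n}$ is Zariski dense in $\mathbb C^{2n}$, we may fix $\zeta_i$ on the unit circle for which this holds.

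**Step 3: the bisectors are metric.** For small $\varepsilon$, the following holds.

$(*)$ For every $r\in\mathbb R^{2n}\setminus0$, the image of $\hat h_r$ contains a negative vector.

Indeed, by Vandermonde and compactness, $\max_{0\le k\le n}|\sum r_i\zeta_i^k|$ has a positive lower bound on real unit vectors $r$. The image of $\hat h_r$ contains $\sum r_i\zeta_i^kp_i$. For suitable $k$, the zeroth coordinate of this vector is bounded away from zero, while the others are $O(\varepsilon)$. This proves $(*)$.

Suppose now that $h_r=|\langle\cdot,u\rangle|^2-|\langle\cdot,v\rangle|^2$ defines a bisector. By $(*)$, there is a negative vector $u'=au+bv$, and we may assume that $|a|\ne|b|$. With $v'=\bar bu+\bar av$, we have
$$|\langle\cdot,u'\rangle|^2-|\langle\cdot,v'\rangle|^2=(|a|^2-|b|^2)\,h_r.$$
Taking traces shows that $v'$ is negative too. So the bisector is metric. This completes the example for case 1.

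The following properties persist under small perturbations of the configuration: property $(*)$, the existence of a noncritical point of $X\cap\mathbf H^n_{\mathbb C}$, and irreducibility of $Y$. The last persists because geometric integrality of the fibres is an open condition in flat projective families [EGA, 12.2.4].

**Step 4: deformation.** Let $n\ge3$. Choose a line $\mathbb PT'\subset\mathbb PT$ close to $\{t_1=0\}$ and avoiding all the points $t_i=t_j=0$. On this line, $F$ has $2n-1$ simple real zeros, none with a zero coordinate. The same is true on every nearby line in $\mathbb{RP}^{2n-1}$.

In the notation of (4), let $T'$ correspond to the span of $q_0,q_1$. Put
$$H_a=\operatorname{diag}(c_iq_a(\alpha_i))\quad(a=0,1),\qquad\mathbf k=(u_i\alpha_i^j)_{1\le i\le2n,\ 0\le j\le n-2}.$$
We claim that the map $\mathbf k\mapsto(\mathbf k^*H_0\mathbf k,\mathbf k^*H_1\mathbf k)$, with values in pairs of Hermitian matrices, is a submersion at this $\mathbf k$.

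Suppose that a pair of Hermitian matrices $(Z_0,Z_1)$ annihilates the image of the derivative under the trace pairing. Then $H_0\mathbf kZ_0+H_1\mathbf kZ_1=0$. Write $Z_a(z,w)=\sum(Z_a)_{jl}z^jw^l$. The polynomial
$$q_0(z)Z_0(z,w)+q_1(z)Z_1(z,w)$$
has degree at most $n$ in $z$ and vanishes at the $2n$ values $z=\alpha_i$. So it is zero.

By Hermitian symmetry, also $q_0(w)Z_0(z,w)+q_1(w)Z_1(z,w)=0$. Since $q_0(z)q_1(w)-q_1(z)q_0(w)\not\equiv0$, we get $Z_0=Z_1=0$. This proves the claim.

Now consider the pairs $(T'',K'')$ near $(T',K)$ in $\operatorname{Gr}(2,\mathbb R^{2n})\times\operatorname{Gr}(n-1,\mathbb C^{2n})$ such that $\sum t_i|k_i|^2=0$ for all $t\in T''$ and $k\in K''$. By the claim, they form a real manifold of dimension
$$2(2n-2)+2(n-1)(n+1)-2(n-1)^2=8n-8.$$
By Lemma 3.1, each such $K''$ is the relation space of a configuration close to $p$.

By Lemma 4.2, the relation spaces with $\dim T=3$ depend on the $\alpha_i$ modulo $\mathrm{PGL}_2(\mathbb R)$ and on $u$ modulo $\mathbb C^*$. This gives at most $(2n-3)+(4n-2)$ real parameters. The choice of $T''\subset T$ adds two, for a total of $6n-3$.

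For $n\ge3$ we have $6n-3<8n-8$. So there are configurations arbitrarily close to $p$ whose space $T$ is two-dimensional and close to $T'$. By Lemma 4.1, they have exactly $2n-1$ hidden bisectors. By Step 3, all their bisectors are metric. ∎

### Proof of Theorem C(4)

Let $\mathbf k_1,\dots,\mathbf k_{2n}$ be the rows of a matrix whose columns form a basis of $K$. By Cramer's rule, we can take this matrix polynomial in $p$. The space $T$ is the kernel of the map
$$\mathbb R^{2n}\to\operatorname{Herm}_{n-1},\qquad t\mapsto\sum t_i\,\mathbf k_i^*\mathbf k_i.$$

The target has dimension $(n-1)^2$ and is spanned by matrices of rank one. For $n\ge4$ we have $(n-1)^2\ge2n$, so the map is injective for general $K$. Every $K$ is the relation space of some tuple in $V^{2n}$. By Lemma 3.1, generically $T=0$, and then $N=\binom{2n}2$.

For $n=3$, always $\dim T\ge6-4=2$. Consider the condition that $\dim T=2$ and that the binary quintic $F|_T$ has five distinct complex zeros, none with a zero coordinate. It is Zariski open on the real space $V^6$, and it holds in the example of Step 4. By Lemma 3.1, it holds generically. Such a real quintic has $1$, $3$ or $5$ real zeros, so $N\in\{16,18,20\}$.

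Near the example of Step 4, the space $T$ remains two-dimensional and varies continuously. So all five zeros remain real, and $(*)$ persists. This gives the required open set. ∎

## 6. The plane: proof of Theorem D

A trace-free Hermitian form of rank one is $\pm|\langle\cdot,p\rangle|^2$ with $p$ isotropic, and it has no zero in $\mathbf H^2_{\mathbb C}$. So $W$ contains no form of rank one. Note also that a real cubic that is reducible over $\mathbb C$ has a real linear factor.

**(1) implies (2).** Let $E\subset\mathbb P(W\otimes\mathbb C)$ be the cubic $\det=0$, and let $Y\subset\mathbb P^2\times\mathbb P^2$ be the zero scheme of $W$.

A point of $E$ of rank one would be singular. It would then be the unique singular point of $E$, and hence real, which is impossible. So every point of $E$ has rank two. Taking left kernels of bilinear forms therefore defines a morphism $\kappa:E\to\mathbb P^2$. It is injective, because $E$ contains no line.

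For fixed $x$, the equations $w(x,y)=0$, $w\in W\otimes\mathbb C$, have rank two in $y$ if $x\in\kappa(E)$, and rank three otherwise. So $Y$ projects bijectively onto $\kappa(E)$. Thus $Y$ is an irreducible curve and a complete intersection.

The degree of $\mathcal O(1,0)$ on $Y$ is $3$. If $Y$ were not generically reduced, it would have multiplicity $3$, and $\kappa(E)$ would be a line. Then $\kappa$ would be a bijective morphism from $E$ onto a smooth curve, and hence an isomorphism. This is impossible, since $E$ has arithmetic genus one.

So $Y$ is generically reduced and Cohen–Macaulay, and therefore reduced. It has degree $6$ in the Segre embedding. Bézout's theorem and Lemma 2.1 now give (2).

**(2) implies (3).** This is immediate.

**(3) implies (1).** Suppose that the cubic is reducible. Then $W$ contains a real pencil $\operatorname{span}(h_1,h_2)$ of singular forms. In suitable coordinates $z_1,z_2,z_3$, the matrices of $h_1,h_2$ are
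$$\begin{pmatrix}A&0\\0&0\end{pmatrix},\qquad\begin{pmatrix}B&b\\b^*&c\end{pmatrix},\qquad\det A\ne0.$$
For all $s$ we have
$$c\det(sA+B)-b^*\operatorname{adj}(sA+B)\,b=0.$$
The coefficient of $s^2$ gives $c=0$.

If $b=0$, then $h_1,h_2$ are independent Hermitian forms in $z_1,z_2$. They have at most two common zeros in $\mathbb P^1$. So $B_W$ lies in the union of two complex lines.

If $b\ne0$, change coordinates so that $b=(1,0)^{\mathsf T}$. Then $A_{22}=B_{22}=0$, so $h_j=\operatorname{Im}(\bar z_1\mu_j)$ for some linear forms $\mu_1,\mu_2$. The forms $z_1,\mu_1,\mu_2$ are independent, because $h_1$ and $h_2$ have no common kernel. The form $h_3=\operatorname{Im}(\bar\mu_1\mu_2)$ vanishes on $B_W\setminus\{z_1=0\}$. It does not belong to $W$. Otherwise, in the coordinates $z_1,\mu_1,\mu_2$, the space $W$ would consist of skew-symmetric $3\times3$ matrices, and $\det|_W$ would vanish identically.

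In both cases, infinitely many points of $B_W$ are zeros of a single form outside $W$: either $h_3$, or $|\ell|^2$ for a nonzero linear form $\ell$. So (3) fails.

**Six points never suffice.** By the equivalence just proved, we may assume (1). By Lemma 2.1, the integral sextic $Y$ spans a space $\mathbb P^5$. The real hyperplanes of this space correspond to the nonzero Hermitian forms modulo $W$, up to scale.

Sending five general points of $Y$ to their span defines a generically finite rational map from $Y^5$ to the dual $\mathbb P^5$. This map is therefore dominant. Since $B_W^5$ is Zariski dense in $Y^5$, some five points of $B_W$ span a hyperplane meeting $Y$ in six distinct points. This hyperplane is real and five of the six points are real, so the sixth is real too. We obtain a Hermitian form outside $W$ that vanishes at six points of $B_W$. ∎
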